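\documentclass[centertags]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Everywhere transverse foliations tangent to one\\ almost Lipschitz vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
For every concave modulus of continuity which fails Osgood's condition, we
construct a non-singular periodic vector field on the plane, with that
modulus, whose integral curves are exactly the images of the $1$-Lipschitz
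graphs under a homeomorphism. It is therefore tangent to a continuous family
of foliations, any two of which are topologically transverse at every point.
All its integral curves are $C^\infty$, and they can be taken in any
prescribed non-quasianalytic class. This answers two questions of Bonatti and
Franks. We also show that two foliations by graphs of a quasianalytic class,
tangent to the same continuous vector field, must coincide. Thus the
regularity of the vector field and that of the leaves are both optimal.
\end{abstract}

\section{Introduction}

By a theorem of Osgood \cite{O}, the equation $y'=f(x,y)$ has only one
solution through each point if $f$ has a modulus of continuity $\omega$ with
$\int_0^1 dr/\omega(r)=\infty$. The vector field
\[
X_f=\frac{\partial}{\partial x}+f(x,y)\frac{\partial}{\partial y}
\]
is then tangent to at most one foliation. In answer to a question of
Wilkinson, Bonatti and Franks \cite{BF} gave two examples showing what can
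happen for rougher fields. The first is, for each finite $r$, a H\"older
field tangent to a one-parameter family of foliations with $C^r$ leaves. The
exponent obtained is $1/(3r)$, and uniqueness of solutions fails only on a
closed nowhere dense set. The second is a continuous field tangent to two
foliations which cross each other at a dense set of points. They left open
whether an example of the second kind can be H\"older, and whether its leaves
can be arbitrarily smooth.

We give a single example which strengthens both of theirs and answers both
questions, and we determine exactly how regular such an example can be.

A \emph{foliation tangent to $X_f$} will be a partition of $\R^2$ into graphs
of solutions $y:\R\to\R$ of $y'=f(x,y)$. Smoothness will always refer to the
leaves; Remark~\ref{r.holder} explains why. A \emph{modulus} is a continuous,
concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing
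exactly at $0$, and $f$ is \emph{$\omega$-continuous} if
$|f(p)-f(p')|\le C\omega(|p-p'|)$ for some constant $C$. A \emph{weight} is a
positive sequence $M=(M_k)_{k\ge0}$ with $M_0=1$ and
$M_k^2\le M_{k-1}M_{k+1}$. A smooth function $g$ on $\R$ is of \emph{class
$C^M$} if on each compact interval there is a $C$ with
$|g^{(k)}|\le C^{k+1}M_k$ for all $k$. The weight $M_k=k!$ gives the real
analytic functions. Our hypothesis is
\begin{equation}\label{e.hyp}
\int_0^1\frac{dr}{\omega(r)}<\infty
\qquad\text{and}\qquad
\sum_{k\ge1}\frac{M_{k-1}}{M_k}<\infty .
\end{equation}
It holds, for instance, if $\omega(r)=r|\log r|^{1+\eps}$ near $0$ and
$M_k=(k!)^{1+\eps}$.

\begin{thm}\label{t.main}
Let $\omega$ and $M$ satisfy \eqref{e.hyp}. There are a $\Z^2$-periodic
function $f$, which is $\omega$-continuous and H\"older of every exponent
less than $1$, and a homeomorphism $H$ of $\R^2$ commuting with integer
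translations, such that:
\begin{enumerate}
\item the graphs of the solutions $y:\R\to\R$ of $y'=f(x,y)$ are exactly the
images under $H$ of the graphs of the $1$-Lipschitz functions $\R\to\R$;
\item every solution is $C^\infty$, and $|y^{(k)}|\le KM_k$ for all $k\ge1$,
with $K$ independent of $y$ and $k$.
\end{enumerate}
In particular, for $t\in[-1,1]$ the images under $H$ of the lines of slope
$t$ form a foliation $\F_t$ tangent to $X_f$, with leaves of class $C^M$. For
$s\ne t$ the foliations $\F_s$ and $\F_t$ are topologically transverse at
every point of $\R^2$.
\end{thm}

Item 1 describes all the foliations tangent to $X_f$. The field and the
foliations $\F_t$ descend to the torus, where this one field is tangent to a
conjugate of the suspension of every orientation preserving circle
homeomorphism (Remark~\ref{r.circle}).

The first condition in \eqref{e.hyp} is necessary by Osgood's theorem. The
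next result shows that the second is necessary as well.

\begin{thm}\label{t.rigid}
Let $f:\R^2\to\R$ be continuous, and let $\F$ and $\G$ be foliations tangent
to $X_f$ with $C^\infty$ leaves. At every point $p$ of a residual subset of
$\R^2$, the leaves of $\F$ and $\G$ through $p$ have contact of infinite
order. If all the leaves are of class $C^M$, where
$\sum M_{k-1}/M_k=\infty$, then $\F=\G$. In particular $X_f$ is tangent to at
most one foliation with real analytic leaves.
\end{thm}

\begin{cor}
Let $\omega$ be a modulus and $M$ a weight. There is an $\omega$-continuous
$f$ such that $X_f$ is tangent to two distinct foliations with leaves of
class $C^M$ if and only if \eqref{e.hyp} holds.
\end{cor}

Continuous scalar equations with several solutions through every point go
back to Lavrentieff \cite{L} and Hartman \cite{Ha}. Recent work on
non-uniqueness close to Osgood's threshold concerns time-dependent
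divergence-free fields in space dimension $d\ge2$. Kumar \cite{K} found such
fields, with any H\"older exponent less than $1$, for which almost every
initial point has more than one trajectory. Colombo and Kumar \cite{CK}
reached every non-Osgood modulus, with non-uniqueness for almost every
initial point in a cube. Our field is not divergence-free. On the other hand,
it reaches every non-Osgood modulus in space dimension one, with
non-uniqueness at every point and every time, and its solutions are smooth
and are completely described.

The motivation in \cite{BF} came from the center bundles of partially
hyperbolic diffeomorphisms, which in general are only H\"older continuous.
Dynamically incoherent examples with one-dimensional center have since been
found by Rodriguez Hertz, Rodriguez Hertz and Ures \cite{HHU}, and robustly
transitive, stably ergodic ones by Bonatti, Gogolev, Hammerlindl and Potrie
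\cite{BGHP}. We do not claim that our field occurs as a center bundle. The
families of curves by which we approximate it are planar versions of the
branching foliations which Burago and Ivanov \cite{BI} introduced in that
setting.

The system $y_i'=f(x,y_i)$, $1\le i\le d$, carries our example to higher
dimensions. It is tangent to foliations by curves indexed by $[-1,1]^d$, and
leaves of two different ones meet at most once. The proof of
Theorem~\ref{t.rigid}, however, uses the order of the real line.

\begin{quest}
Can a continuous non-singular vector field on $\R^3$ be tangent to two
distinct foliations by real analytic curves?
\end{quest}

\section{The construction for Theorem~\ref{t.main}}

We look for two functions $u(x,a)$ and $\zeta(x,a)$. The graphs of the
functions $u(\cdot,a)$ will be the leaves of $\F_0$, labelled by $a$. The
function $\zeta$ will be a new time, with respect to which a solution may
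change its label at speed at most $1$. In the approximations, $\zeta$ advances
only where the curves with nearby labels have merged, so that a change of
label does not affect the position. We then separate the curves, and make
$\zeta$ advance, at smaller and smaller scales. The plan of creating crossings
by infinitely many small perturbations comes from \cite{BF}. We pass to the
limit by Baire's theorem, as is customary for differential inclusions.

Put $\omega_*(r)=r(2-\log r)^2$ for $0<r\le1$, with $\omega_*(0)=0$ and
$\omega_*(r)=4$ for $r\ge1$. Then $\min\{\omega,\omega_*\}$ is a modulus which
still satisfies \eqref{e.hyp}. So we may assume that $\omega\le\omega_*$, and
then every $\omega$-continuous function is H\"older of every exponent less
than $1$. We will often use the fact that any modulus satisfies
\begin{equation}\label{e.concave}
t\,\omega(r)\le\omega(tr)\qquad(0\le t\le1,\ r\ge0).
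\end{equation}

Let $\mathcal B$ be the Banach space of $\Z^2$-periodic functions $g(x,a)$
such that all the $\partial_x^kg$ exist and are continuous on $\R^2$, and
\[
\|g\|=\sup_{k\ge0}\frac{\|\partial_x^kg\|_\infty}{M_k}<\infty .
\]
Write $\iota(x,a)=a$. If $u-\iota\in\mathcal B$ and $u$ is nondecreasing in
$a$, let $[u]$ be the least constant such that
\begin{equation}\label{e.semi}
|u_x(x,b)-u_x(x,a)|\le[u]\;\omega\bigl(|u(x,b)-u(x,a)|\bigr)
\qquad\text{for all }x,a,b,
\end{equation}
with $[u]=\infty$ if there is none. By periodicity and monotonicity it is
enough to check \eqref{e.semi} for $a\le b\le a+1$.

A \emph{pair} $(u,\zeta)$ consists of such a function $u$ with $[u]<\infty$,
and a continuous function $\zeta(x,a)$, nondecreasing in $x$, with $\zeta-x$
periodic under $\Z^2$. The distance between two pairs is
$\|u-\tilde u\|+\|\zeta-\tilde\zeta\|_\infty$. A pair is \emph{$K$-bounded} if
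$\|u-\iota\|\le K$ and $[u]\le K$. The $K$-bounded pairs form a complete
metric space.

Each $u(x,\cdot)$ maps $\R$ onto $\R$. Hence, by \eqref{e.semi}, the formula
\[
f_u\bigl(x,u(x,a)\bigr)=u_x(x,a)
\]
defines a $\Z^2$-periodic function $f_u$, and each $u(\cdot,a)$ solves
$y'=f_u(x,y)$. For $K$-bounded pairs we have $|f_u|\le KM_1$ and
\begin{align}
|f_u(x_0,y_0)-f_u(x_1,y_1)|
&\le KM_2|x_0-x_1|+K\omega\bigl(|y_0-y_1|+KM_1|x_0-x_1|\bigr),\label{e.mod}\\
\|f_u-f_{\tilde u}\|_\infty
&\le M_1\|u-\tilde u\|+K\omega\bigl(\|u-\tilde u\|\bigr).\label{e.dep}
\end{align}
To see this write $y_0=u(x_0,a)$, and use as an intermediate point
$(x_1,u(x_1,a))$ for \eqref{e.mod} and $(x_0,\tilde u(x_0,a))$ for
\eqref{e.dep}. Since $f_u$ is bounded, \eqref{e.concave} and \eqref{e.mod}
show that it is $\omega$-continuous. Every local solution extends to $\R$,
and from now on solutions are defined on $\R$.

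A \emph{link} of $u$ is a quadruple $(x_0,a_0,x_1,a_1)$, with
$x_0\le x_1\le x_0+1$, such that some solution of $y'=f_u(x,y)$ satisfies
$y(x_0)=u(x_0,a_0)$ and $y(x_1)=u(x_1,a_1)$.

It remains to describe the approximations. Let $\A$ be the set of smooth
$1$-periodic functions $g$ such that
\begin{equation}\label{e.class}
\sup_{k\ge0}\frac{\|g^{(k)}\|_\infty}{\tau^kM_k}<\infty
\qquad\text{for every }\tau>0 .
\end{equation}
Since $M_jM_{k-j}\le M_k$, Leibniz's rule shows that $\A$ is an algebra. Let
$\U$ be the set of finite sums
\begin{equation}\label{e.form}
u(x,a)=a+\sum_i g_i(x)e_i(a),
\end{equation}
with $g_i\in\A$ and $e_i$ smooth and $1$-periodic, for which $u_a\ge0$ and
$[u]<\infty$. A pair $(u,\zeta)$ is \emph{elementary} if $u\in\U$, the
function $\zeta$ is smooth, and
\[
\|\zeta_a\|_\infty<1,\qquad \supp u_a\cap\supp\zeta_x=\emptyset .
\]
These two supports are closed and periodic, so they are a positive distance
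apart. What we need from the construction is the following.

\begin{prop}\label{p.pair}
There are a constant $K$ and a pair $(u,\zeta)$ such that:
\begin{enumerate}
\item $(u,\zeta)$ is a limit of $K$-bounded elementary pairs;
\item $\zeta$ is strictly increasing in $x$;
\item every link of $u$ satisfies
$|a_1-a_0|\le\zeta(x_1,a_1)-\zeta(x_0,a_0)$.
\end{enumerate}
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $f=f_u$. If $u(x,a)=u(x,b)$, then both $(x,a,x,b)$ and $(x,b,x,a)$ are
links, and adding the two inequalities from item 3 gives $a=b$. So $u$ is
strictly increasing in $a$. Together with item 2 this shows that
\[
U(x,a)=(x,u(x,a))\qquad\text{and}\qquad Z(x,a)=(\zeta(x,a),a)
\]
are continuous bijections of $\R^2$. They commute with integer translations,
so they are proper, and hence are homeomorphisms. We set $H=U\circ Z^{-1}$.

Let $y$ be a solution. Define continuous functions $a(x)$ and $s(x)$ by
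\begin{equation}\label{e.label}
y(x)=u(x,a(x)),\qquad s(x)=\zeta(x,a(x)),
\end{equation}
so that $H^{-1}(x,y(x))=(s(x),a(x))$. Item 3, applied on consecutive
intervals of length at most $1$, gives $|a(x_1)-a(x_0)|\le s(x_1)-s(x_0)$
whenever $x_0\le x_1$. Also $s$ maps $\R$ onto $\R$, because $s(x)-x$ is
bounded. Therefore $H^{-1}$ takes the graph of $y$ onto the graph of a
$1$-Lipschitz function defined on $\R$.

Conversely, let $\gamma:\R\to\R$ be $1$-Lipschitz, and let $(u_n,\zeta_n)$ be
$K$-bounded elementary pairs converging to $(u,\zeta)$. For fixed $n$ the maps
$a\mapsto\gamma(\zeta_n(x,a))$ are contractions, uniformly in $x$. So each has
a unique fixed point $a_n(x)$, which depends continuously on $x$. We claim
that
\[
y_n(x)=u_n(x,a_n(x))
\]
solves $y'=f_{u_n}(x,y)$. Fix $x_0$ and put $b=a_n(x_0)$. If
$(x_0,b)\notin\supp\partial_x\zeta_n$, then $\zeta_n(x,b)=\zeta_n(x_0,b)$ for
$x$ near $x_0$, and so $a_n(x)=b$ for such $x$. Otherwise $\partial_au_n$
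vanishes near $(x_0,b)$. In both cases $y_n$ agrees near $x_0$ with the
solution $u_n(\cdot,b)$, which proves the claim.

The functions $\zeta_n(0,\cdot)$ are uniformly bounded, so the sequences
$a_n(0)$ and $y_n(0)$ are bounded. By \eqref{e.dep} and the Arzel\`a--Ascoli
theorem, a subsequence of the $y_n$ converges locally uniformly to a solution
$y$ of $y'=f(x,y)$. Define $a(x)$ and $s(x)$ by \eqref{e.label}. Along the
subsequence $u(x,a_n(x))\to y(x)$, hence $a_n(x)\to a(x)$, and the fixed
point equation gives $a(x)=\gamma(s(x))$. Since $s$ is onto, $H^{-1}$ takes
the graph of $y$ onto the graph of $\gamma$. This proves item 1 of the
theorem.

For item 2, note that if $f$ is $\alpha$-H\"older, $0<\alpha<1$, the distance
$d$ between two solutions satisfies $|(d^{1-\alpha})'|\le C$ wherever $d>0$.
Hence two solutions $y,\tilde y$ which agree at $x$ satisfy
\begin{equation}\label{e.flat}
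|y(x+h)-\tilde y(x+h)|\le C_\alpha|h|^{1/(1-\alpha)} .
\end{equation}
Fix $k\ge1$ and a solution $y$, and apply this with $\alpha=k/(k+1)$ and
$\tilde y=u(\cdot,a(x))$. Write $D_hg(x)=(g(x+h)-g(x))/h$. The right side of
\eqref{e.flat} is $O(|h|^{k+1})$, and $\partial_x^{k+1}u$ is bounded, so
\[
D_h^ky(x)=D_h^k\tilde y(x)+O(h)=\partial_x^ku(x,a(x))+O(h),
\]
uniformly in $x$. As $h\to0$ the left side tends to the $k$th distributional
derivative of $y$. That derivative is therefore the continuous function
$\partial_x^ku(x,a(x))$, which is bounded by $KM_k$. Since $k$ is arbitrary,
item 2 follows.
\end{proof}

\begin{rem}\label{r.circle}
An orientation preserving circle homeomorphism has a lift $R$ with
$|R(b)-b|<1$ for all $b$. The polygonal lines through the points
$(n,R^n(b))$, $n\in\Z$, form a $\Z^2$-invariant foliation by $1$-Lipschitz
graphs, whose quotient is the suspension. Thus the one homeomorphism $H$
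conjugates every suspension, Denjoy's examples included, to a foliation of the
torus tangent to $X_f$.
\end{rem}

\begin{rem}\label{r.holder}
Suppose that $f$ is $\alpha$-H\"older, and that the leaves of a foliation
tangent to $X_f$ are the level sets of a locally $\beta$-H\"older function
$I$, where $\alpha+\beta>1$. Comparing a solution $y$ with the leaf through
$(x,y(x))$ by \eqref{e.flat}, we see that $I(x,y(x))$ has derivative zero. So
every solution is a leaf. In particular, no foliation tangent to the field of
Theorem~\ref{t.main} is defined by a H\"older first integral.
\end{rem}

The proof of Proposition~\ref{p.pair} rests on four lemmas. The first is the
only place where \eqref{e.hyp} is needed. An auxiliary smaller modulus is also
used in \cite{CK}, and smoothing by an infinite convolution is classical
\cite[Section 1.3]{Ho}.

\begin{lem}\label{l.cutoff}
There are a modulus $\omega_0$ with $\omega_0(r)/\omega(r)\to0$ as $r\to0$, a
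constant $C_0$, and a smooth function $\chi:\R\to[0,1]$ satisfying
\eqref{e.class}, such that $\supp\chi\subset[0,3/2]$, $\chi=1$ on $[1/2,1]$,
and
\[
\sum_{j\in\Z}\chi(x-j)=1,\qquad |\chi'|\le C_0\,\omega_0(\chi).
\]
\end{lem}

\begin{proof}
By dominated convergence there are $\Lambda_j\ge2^j$ such that the functions
$\mu_j(r)=\omega(r)+\Lambda_jr$ satisfy $\int_0^1dr/\mu_j(r)\le2^{-j}$. Define
\[
\frac1{\omega_0(r)}=\sum_{j\ge1}\frac1{\mu_j(r)}\quad(r>0),
\qquad\omega_0(0)=0 .
\]
The series converges, and $\int_0^1dr/\omega_0(r)\le1$. The reciprocal of its
$n$th partial sum is the minimum of $\sum_{j\le n}t_j^2\mu_j(r)$ subject to
$\sum_{j\le n}t_j=1$, so it is concave and nondecreasing. As
$\omega_0\le\mu_1$, it follows that $\omega_0$ is a modulus. By
\eqref{e.hyp} the monotone function $r/\omega(r)$ tends to $0$ with $r$.
Hence each term of $\omega/\omega_0=\sum_j\omega/\mu_j$ tends to $1$, and the
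sum tends to infinity.

Let $\vartheta:[0,T]\to[0,1]$ be the inverse of
\[
r\mapsto\int_0^r\frac{dt}{\omega_0(\min\{t,1-t\})},
\]
extended by $0$ to the left and by $1$ to the right. It is $C^1$, and
$\vartheta'=\omega_0(\min\{\vartheta,1-\vartheta\})$ on $\R$. By
\eqref{e.hyp} we can choose $\ell_j>0$ with $\ell=\sum\ell_j<\infty$ and
$\ell_jM_j/M_{j-1}\to\infty$. Let $\rho$ be the convolution of the uniform
probability measures on all the intervals $[0,\ell_j]$. It is a probability
measure on $[0,\ell]$. Put $C_0=2(T+\ell)$ and
\[
\psi(x)=(\vartheta*\rho)(C_0x).
\]
Then $\psi=0$ for $x\le0$ and $\psi=1$ for $x\ge1/2$, and Jensen's inequality
gives
\[
0\le\psi'\le C_0\min\{\omega_0(\psi),\omega_0(1-\psi)\}.
\]
If a continuous function $g$ is convolved with the $j$th factor of $\rho$, the
result has derivative $(g(x)-g(x-\ell_j))/\ell_j$. Using this for the first
$k$ factors, we find that $\psi$ is smooth and
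\[
\frac{\|\psi^{(k)}\|_\infty}{M_k}\le\prod_{j=1}^k\frac{2C_0M_{j-1}}{\ell_jM_j}.
\]
The factors tend to $0$, so $\psi$ satisfies \eqref{e.class}. The function
$\chi(x)=\psi(x)-\psi(x-1)$ has the required properties.
\end{proof}

Because $\omega_0/\omega$ tends to $0$, for any $C,\eps>0$ there is a
$\delta>0$ such that
\begin{equation}\label{e.small}
\min\{\delta,\,C\omega_0(r)\}\le\eps\,\omega(r)\qquad\text{for all }r\ge0 .
\end{equation}
Indeed, $C\omega_0\le\eps\omega$ on some interval $[0,r_0]$, and we may take
$\delta=\eps\omega(r_0)$.

All our changes of $u$ are made by averaging. Let $q\ge1$ be an integer, and
let $P=(P_j)_{j\in\Z}$ be smooth nondecreasing functions with
$P_j(a+1)=P_j(a)+1$ and $P_{j+q}=P_j$. For $u\in\U$ set
\[
(u\star P)(x,a)=\sum_{j\in\Z}\chi(qx-j)\,u\bigl(x,P_j(a)\bigr).
\]
Given $x$ and $a\le b\le a+1$, we abbreviate $g(x,b)-g(x,a)$ to $\Delta g$.

\begin{lem}\label{l.average}
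The function $v=u\star P$ belongs to $\U$, and
\begin{equation}\label{e.average}
|\Delta v_x|\le[u]\,\omega(\Delta v)+2C_0q\,\omega_0(\Delta v).
\end{equation}
Moreover, given $u$, $q$ and $\eps>0$, we have $\|v-u\|\le\eps$ and
$[v]\le[u]+\eps$ provided that $|P|:=\sup_{j,a}|P_j(a)-a|$ is small enough.
\end{lem}

\begin{proof}
Write $\chi_j=\chi(qx-j)$, $\chi_j'=\chi'(qx-j)$ and
\[
d_j=u(x,P_j(b))-u(x,P_j(a))\in[0,1].
\]
At most two indices $j$ have $qx-j\in\supp\chi$. We have
$\Delta v=\sum\chi_jd_j\ge0$. By \eqref{e.semi} and the concavity of $\omega$,
\[
|\Delta v_x|\le[u]\sum_j\chi_j\,\omega(d_j)+|J|\le[u]\,\omega(\Delta v)+|J|,
\qquad J=q\sum_j\chi_j'd_j .
\]
Lemma~\ref{l.cutoff} and \eqref{e.concave} give
\[
|\chi_j'|\,d_j\le C_0\,\omega_0(\chi_j)\,d_j\le C_0\,\omega_0(\chi_jd_j)
\le C_0\,\omega_0(\Delta v).
\]
Thus $|J|\le2C_0q\,\omega_0(\Delta v)$, which proves \eqref{e.average}. Since
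$\Delta v\le1$ and $\omega_0/\omega$ is bounded on $(0,1]$, it follows that
$[v]<\infty$. Next, $\sum\chi_j'=0$, so
\[
|J|=q\Bigl|\sum_j\chi_j'\,(d_j-\Delta u)\Bigr|
\le4q\,\|\chi'\|_\infty\|u_a\|_\infty|P| .
\]
These two bounds on $J$, with \eqref{e.small}, give
$|J|\le\eps\omega(\Delta v)$ when $|P|$ is small. Then $[v]\le[u]+\eps$.

Finally, the functions $\theta_j(x)=\sum_{l\in\Z}\chi(qx-j-ql)$ belong to
$\A$. With $u$ written as in \eqref{e.form},
\[
v-u=\sum_{j=0}^{q-1}\theta_j(x)\Bigl(P_j(a)-a+
\sum_ig_i(x)\bigl(e_i(P_j(a))-e_i(a)\bigr)\Bigr).
\]
Hence $v$ also has the form \eqref{e.form}, and $\|v-u\|\le C|P|$ with $C$
depending only on $u$ and $q$.
\end{proof}

The next lemma makes $\zeta$ advance on every interval of a given length.

\begin{lem}\label{l.time}
Elementary pairs exist. Given an elementary pair $(u,\zeta)$, an integer
$n\ge1$ and $\eps>0$, there is an elementary pair $(\tilde u,\tilde\zeta)$
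within distance $\eps$ of it, with $[\tilde u]\le[u]+\eps$ and
\[
\tilde\zeta(x+1/n,a)>\tilde\zeta(x,a)\qquad\text{for all }x,a .
\]
\end{lem}

\begin{proof}
Choose smooth nondecreasing functions $Q_0,Q_1$ with $Q_i(0)=0$,
$Q_i(t+1)=Q_i(t)+1$, and
\[
\supp Q_0'\subset(\tfrac14,\tfrac12)+\Z,\qquad
\supp Q_1'\subset(\tfrac34,1)+\Z .
\]
Then $|Q_i(t)-t|\le1$. The two supports are disjoint, so there are smooth
$1$-periodic functions $\varphi_0,\varphi_1\ge0$ with
$\varphi_0+\varphi_1=1$ and $\supp\varphi_i\cap\supp Q_i'=\emptyset$. Let
$N\ge1$ be an integer. Take $q=2n$ and $P_j(a)=Q_i(Na)/N$, where
$i\equiv j\pmod2$, and set
\[
\tilde u=u\star P,\qquad
z(x,a)=\frac1n\sum_{i=0}^1\varphi_i(Na)\,Q_i(nx).
\]
The function $z-x$ is $\Z^2$-periodic, and
\[
z_x\ge0,\qquad z(x+1/n,a)=z(x,a)+1/n,\qquad
|z_a|\le2N\|\varphi_0'\|_\infty/n .
\]

We claim that $\supp z_x$ and $\supp\tilde u_a$ are disjoint, for any
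$u\in\U$. If $(x_0,a_0)\in\supp z_x$, then for some $i$ we have
$Na_0\in\supp\varphi_i$ and $nx_0\in\supp Q_i'$. The second condition gives
$qx_0-j\in(1/2,1)$ for some $j\equiv i\pmod 2$, so that
$\tilde u(x,a)=u(x,P_j(a))$ for $x$ near $x_0$. The first implies that $P_j$
is constant near $a_0$. This proves the claim. Taking $u=\iota$, $N=1$ and
$n$ large, we obtain an elementary pair $(\tilde u,z)$.

Now let $(u,\zeta)$, $n$ and $\eps$ be given. We have $|P|\le1/N$, and
$\supp\tilde u_a$ lies within distance $1/N$ of $\supp u_a$. So for large $N$
it is disjoint from $\supp\zeta_x$, and Lemma~\ref{l.average} gives
$\|\tilde u-u\|\le\eps/2$ and $[\tilde u]\le[u]+\eps$. Fix such an $N$. Then
$\tilde\zeta=(1-\eta)\zeta+\eta z$ has all the required properties when
$\eta>0$ is small.
\end{proof}

The last lemma separates the curves $u(\cdot,a)$ along a family of barriers.
These limit the speed at which a solution can change its label.

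\begin{lem}\label{l.barrier}
Let $(u,\zeta)$ be an elementary pair, let $\lambda$ be a rational number with
$\|\zeta_a\|_\infty<\lambda<1$, and let $\eps>0$. There is an elementary pair
$(\tilde u,\tilde\zeta)$ within distance $\eps$ of $(u,\zeta)$, with
$[\tilde u]\le[u]+\eps$, such that every link of $\tilde u$ satisfies
\[
\tilde\zeta(x_1,a_1)-\tilde\zeta(x_0,a_0)>\lambda(a_1-a_0)-\eps .
\]
\end{lem}

\begin{proof}
Put $\kappa=\|\zeta_a\|_\infty$ and $\Phi(x,a)=\zeta(x,a)-\lambda a$. Choose an
integer $N>3/\eps$ with $N\lambda\in\Z$. Since $\Phi_x\ge0$ and
$\Phi_a\le\kappa-\lambda<0$, each level set $\{\Phi=i/N\}$, $i\in\Z$, is the
graph of a smooth nondecreasing function $a=b_i(x)$ defined on $\R$. The union
$B$ of these graphs is closed and invariant under $\Z^2$.

We first stop the advance of $\zeta$ near $B$. Choose a smooth function $S$
with $S(0)=0$, $S(t+1)=S(t)+1$, $S'=0$ near $\Z$, and
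$0\le S'\le1+(1-\kappa)/3$. Set
\[
\tilde\zeta=\lambda a+\frac{S(N\Phi)}N .
\]
Then $\tilde\zeta-\zeta=(S(N\Phi)-N\Phi)/N$ is $\Z^2$-periodic and is at most
$1/N$ in absolute value. Moreover
\[
\tilde\zeta_x=S'(N\Phi)\,\zeta_x\ge0,\qquad
\tilde\zeta_a=\bigl(1-S'(N\Phi)\bigr)\lambda+S'(N\Phi)\,\zeta_a .
\]
Thus $\supp\tilde\zeta_x$ is contained in $\supp\zeta_x$ and is disjoint from
$B$. Where $S'(N\Phi)\le1$ we have $|\tilde\zeta_a|\le\lambda$, and elsewhere
$|\tilde\zeta_a|\le\kappa+2(1-\kappa)/3$. So $\|\tilde\zeta_a\|_\infty<1$.

Next we separate the curves along $B$. Take a smooth $\Z^2$-periodic function
$c\ge0$ which is positive on $B$ and whose support is disjoint from
$\supp\tilde\zeta_x$. Since $B$ meets every vertical line, we can divide $c$
by a positive smooth function of $x$ to arrange that $\int_0^1c(x,t)\,dt=1$.
For an integer $q$ let
\[
P_j(a)=\int_0^ac(j/q,t)\,dt,\qquad w=\iota\star P .
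\]
Then $w_a=\sum_j\chi(qx-j)\,c(j/q,a)$ is supported within distance $2/q$ of
$\supp c$, and tends uniformly to $c$ as $q\to\infty$. Fix $q$ so large that
$w_a>0$ on $B$ and $\supp w_a\cap\supp\tilde\zeta_x=\emptyset$. For
$0<\sigma<1$ put
\[
\tilde u=(1-\sigma)u+\sigma w .
\]
Both $(1-\sigma)\Delta u$ and $\sigma\Delta w$ lie between $0$ and
$\Delta\tilde u$. Hence \eqref{e.concave}, and \eqref{e.average} with
$[\iota]=0$, give
\[
|\Delta\tilde u_x|\le[u]\,\omega(\Delta\tilde u)+
\min\bigl\{2\sigma\|w_x\|_\infty,\ 2C_0q\,\omega_0(\Delta\tilde u)\bigr\}.
\]
For small $\sigma$ we therefore have $[\tilde u]\le[u]+\eps$ by
\eqref{e.small}, and also $\|\tilde u-u\|\le\eps/2$. The pair
$(\tilde u,\tilde\zeta)$ is elementary, it is within distance $\eps$ of
$(u,\zeta)$, and $\tilde u_a>0$ on $B$.

Let $(x_0,a_0,x_1,a_1)$ be a link of $\tilde u$, given by a solution $y$. Put
$i=\lfloor N\Phi(x_0,a_0)\rfloor$ and $Y(x)=\tilde u(x,b_i(x))$. Then
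$a_0\le b_i(x_0)$, and so $y(x_0)\le Y(x_0)$. We claim that
$y(x_1)\le Y(x_1)$. If not, there is an $x_*\in[x_0,x_1)$ with
$y(x_*)=Y(x_*)$ and $y>Y$ on $(x_*,x_1]$. The map
$(x,a)\mapsto(x,\tilde u(x,a))$ is a local diffeomorphism at
$(x_*,b_i(x_*))\in B$. So $f_{\tilde u}$ is smooth near $(x_*,Y(x_*))$, and
the solution through that point is locally unique. For $x$ slightly larger
than $x_*$ we get
\[
y(x)=\tilde u(x,b_i(x_*))\le\tilde u(x,b_i(x))=Y(x),
\]
a contradiction.

Thus $\tilde u(x_1,a_1)\le\tilde u(x_1,b_i(x_1))$. Since $\tilde u(x_1,\cdot)$
is nondecreasing and has positive derivative at $b_i(x_1)$, this forces
$a_1\le b_i(x_1)$. Hence
\[
\Phi(x_1,a_1)\ge i/N>\Phi(x_0,a_0)-1/N .
\]
As $|\tilde\zeta-\zeta|\le1/N$ and $3/N<\eps$, the lemma follows.
\end{proof}

We can now put the lemmas together.

\begin{proof}[Proof of Proposition~\ref{p.pair}]
By Lemma~\ref{l.time} we can fix $K$ so large that the set $\mathcal P$ of
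elementary pairs with $\|u-\iota\|<K$ and $[u]<K$ is not empty. Its closure
$\mathcal X$ among the $K$-bounded pairs is a complete metric space, and every
element of $\mathcal X$ satisfies item 1. For these pairs every link satisfies
\[
|a_1-a_0|\le|y(x_1)-y(x_0)|+2K\le L:=K(M_1+2).
\]

Let $\mathcal O_n$ be the set of pairs in $\mathcal X$ with
$\zeta(x+1/n,a)>\zeta(x,a)$ for all $x,a$. It is open, by periodicity and
compactness. By Lemma~\ref{l.time} every pair in $\mathcal P$ is a limit of
pairs in $\mathcal P\cap\mathcal O_n$, so $\mathcal O_n$ is dense.

Let $\mathcal C_n^\pm$ be the set of pairs in $\mathcal X$ all of whose links
satisfy
\begin{equation}\label{e.cone}
\zeta(x_1,a_1)-\zeta(x_0,a_0)>\pm(a_1-a_0)-1/n .
\end{equation}
To see that it is open, take a convergent sequence of pairs outside it, and
for each a link violating \eqref{e.cone}. After integer translations we may
assume that $(x_0,a_0)\in[0,1]^2$, and then the links are bounded. Along a
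subsequence they converge. By \eqref{e.dep} and the Arzel\`a--Ascoli theorem
we may also assume that the corresponding solutions converge to a solution
for the limit pair. So the limit pair has a link violating \eqref{e.cone}.

To see that $\mathcal C_n^+$ is dense, apply Lemma~\ref{l.barrier} to a pair in
$\mathcal P$, with $(1-\lambda)L<1/(2n)$ and $\eps<1/(2n)$. When $\eps$ is
small the new pair is in $\mathcal P$, and its links satisfy
\[
\tilde\zeta(x_1,a_1)-\tilde\zeta(x_0,a_0)>(a_1-a_0)-(1-\lambda)L-\eps
>(a_1-a_0)-1/n .
\]
The involution which replaces $(u,\zeta)$ by $(-u(x,-a),\zeta(x,-a))$ is an
isometry. It preserves $\mathcal P$ and exchanges $\mathcal C_n^+$ with
$\mathcal C_n^-$, so $\mathcal C_n^-$ is dense too.

By Baire's theorem some pair lies in
$\mathcal O_n\cap\mathcal C_n^+\cap\mathcal C_n^-$ for every $n$. It satisfies
item 2 because $\zeta$ is nondecreasing in $x$ and increases on every
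interval of length $1/n$. Letting $n\to\infty$ in \eqref{e.cone} gives item 3.
\end{proof}

\section{The proof of Theorem~\ref{t.rigid}}

The idea is to compare two solutions, one following $\F$ and then $\G$, the
other following $\G$ and then $\F$. If the leaves first differ at order $k$,
these solutions must meet again. They then have the same derivatives of order
less than $k$ at both meeting points, and this turns out to be impossible.

For $p=(x_p,y_p)$ let $F_p$ be the function whose graph is the leaf of $\F$
through $p$. The value $F_p(x)$ is jointly continuous in $p$ and $x$. Indeed,
the two leaves through the points $(x,F_p(x)\pm\eps)$ bound an open
neighborhood of $p$, and any leaf which meets this neighborhood stays in it.
For $j\ge1$ put
\[
F^j(p)=F_p^{(j)}(x_p)=\lim_{h\to0}D_h^jF_p(x_p),
\]
where $D_h$ is the difference quotient used above. Define $G^j$ from $\G$ in
the same way. These functions are pointwise limits of sequences of continuous
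functions of $p$. By a theorem of Baire \cite[Theorem 24.14]{Ke}, such a limit
is continuous at every point of a residual set. So there is a residual set
$\mathcal R\subset\R^2$ at whose points all the $F^j$ and $G^j$ are
continuous. We show that $F^j=G^j$ on $\mathcal R$ for every $j$.

Suppose not, and let $k$ be the least index for which $F^k(p_0)\ne G^k(p_0)$
at some $p_0\in\mathcal R$. Then $k\ge2$, because $F^1=G^1=f$. We may assume
that $p_0$ is the origin and that $F^k(p_0)<G^k(p_0)$. There are a
neighborhood $V$ of $p_0$, on which $F^j$ and $G^j$ are bounded for all
$j\le k$, and constants $c,C>0$ such that
\begin{equation}\label{e.gap}
c\le G^k(p)-F^k(p')\le C\qquad\text{for all }p,p'\in V .
\end{equation}
Since $f$ is bounded on $V$, solutions starting in a smaller open neighborhood
$W$ of $p_0$ remain in $V$ for a uniform time. Thus for $p\in W$, $j<k$ and
small $h>0$,
\[
|D_h^jF_p(x_p)-F^j(p)|\le jh\sup_V|F^{j+1}| .
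\]
Hence $F^j$ is continuous on $W$ for $j<k$, and so is $G^j$. They agree on the
dense set $\mathcal R$, and therefore
\begin{equation}\label{e.jets}
F^j=G^j\quad\text{on }W,\qquad1\le j<k .
\end{equation}

Fix $T>0$ so that every solution starting at the origin remains in $W$ over
$[0,T]$, and let $0<t<T$. Let $y_1$ start at the origin, and follow a leaf of
$\G$ over $[0,t]$ and then a leaf of $\F$ over $[t,T]$. Let $y_2$ be defined
likewise, with $\F$ first and $\G$ second. By \eqref{e.jets} both are of class
$C^{k-1}$, with $y_i^{(j)}(x)=F^j(x,y_i(x))$ for $1\le j<k$. Consequently,
wherever $g=y_2-y_1$ vanishes, so do $g',\dots,g^{(k-1)}$. This applies in
particular at $x=0$. By \eqref{e.gap},
\[
-C\le g^{(k)}\le-c\ \text{ on }(0,t),\qquad
c\le g^{(k)}\le C\ \text{ on }(t,T).
\]
Taylor's formula with integral remainder gives $g(t)<0$ and
\[
g(T)\ge\frac{c\,(T-t)^k}{k!}-\frac{C\,t\,T^{k-1}}{(k-1)!}.
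\]
We choose $t$ so small that the right side is positive. Then $g(x_*)=0$ for
some $x_*\in(t,T)$, and so $g^{(k-1)}$ and $g^{(k-2)}$ both vanish at $0$ and
at $x_*$. But $g^{(k-1)}$ is strictly decreasing on $[0,t]$ and strictly
increasing on $[t,x_*]$, so it is negative on $(0,x_*)$. This gives
$g^{(k-2)}(x_*)<g^{(k-2)}(0)$, a contradiction. The first assertion of the
theorem is proved.

Finally, suppose that all the leaves are of class $C^M$ and that
$\sum M_{k-1}/M_k=\infty$. The Denjoy--Carleman theorem
\cite[Section 1.3]{Ho} says that a function of this class is identically zero
if it vanishes at one point together with all its derivatives. We apply it to
the difference of the two leaves through a point of $\mathcal R$, and find
that these leaves coincide. Since $\mathcal R$ is dense and the leaves depend
continuously on the point, $\F=\G$.
\hfill$\square$

\end{document}
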